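\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\braket}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Normal fluctuation in quantum ergodicity]{Normal fluctuation in quantum ergodicity from rotations of two rows}
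\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 15B52}
\keywords{Quantum unique ergodicity, Eigenstate thermalization, Lindeberg replacement, Stein's method}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cipolloni, Erd\H{o}s and Schr\"oder that the quadratic form of a high rank deterministic matrix on a bulk eigenvector of a Wigner matrix is asymptotically normal. The Gaussian moment recursion is obtained by making two rows of the matrix Gaussian and rotating them into each other. The only random matrix inputs are the isotropic local law and rigidity. Dyson Brownian motion and multi-resolvent local laws are not used, and the Eigenstate Thermalization Hypothesis is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvectors of a chaotic Hamiltonian are expected to be equidistributed. This property is known as Quantum Unique Ergodicity (QUE). For an $N\times N$ Wigner matrix $W$ with orthonormal eigenvectors $\bu_1,\dots,\bu_N$, Cipolloni, Erd\H{o}s and Schr\"oder~\cite{CES21} proved it in the optimal form
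\begin{equation}\label{eq:eth}
 \max_{j,k}\big|\braket{\bu_j,A\bu_k}-\braket{A}\delta_{jk}\big|\le N^{-1/2+\xi},\qquad \braket{A}:=\frac1N\Tr A,
\end{equation}
called the \emph{Eigenstate Thermalization Hypothesis} (ETH). Here $A$ is a bounded deterministic matrix, $\xi>0$ is arbitrary, and the bound holds with very high probability. In~\cite[Theorem 2.2]{CES22} the same authors showed that
\begin{equation}\label{eq:flu}
 X:=\sqrt N\big[\braket{\bu_i,A\bu_i}-\braket{A}\big]
\end{equation}
is asymptotically Gaussian for each bulk index $i$ and each self-adjoint $A$ of high rank.

We give a new proof of this central limit theorem, Theorem~\ref{theo:clt} below, in both symmetry classes. We do not assume~\eqref{eq:eth}, since it follows from the same argument. The entries of $W$ need not be identically distributed, and the exponent in the speed of convergence is the same for all moments.

\subsection{Dyson Brownian motion for overlaps}
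The proof in~\cite{CES22} adds a small Gaussian component to $W$ and follows the eigenvector moment flow of Bourgade and Yau~\cite{BY}. The relaxation of this flow is established by the energy method and the ultracontractivity bounds of Marcinek and Yau~\cite{MY}, combined with local laws for long products of resolvents and with~\eqref{eq:eth}. A Green function comparison then removes the Gaussian component. The moment flow is also the basis of the results for observables of lower rank~\cite{BL22,CESrank} and for several overlaps jointly~\cite{BC}; we do not treat these extensions.

At the spectral edge a direct comparison with the Gaussian ensembles is possible~\cite{BCLX}. In the bulk, Benigni and Lopatto~\cite{BL26} recently replaced the moment flow by an analysis of the Dyson vector flow itself. Their argument is still dynamical, and it concerns fewer than $\sqrt N$ eigenvector projections, whereas a high rank observable involves order $N$ of them. For eigenvalues, Bourgade and Huang~\cite{BH} avoided dynamics by verifying approximately a family of identities that characterises the limit. Our approach is similar in spirit, but the identities are different.

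\subsection{Main ideas of the proof}
Let $A$ be traceless, let $L$ generate the rotations of a coordinate plane $\{a,b\}$, and set
\[
 \phi_L:=\frac1n\frac{\mathrm{d}^2}{\mathrm{d}s^2}\Big|_{s=0}\big[\sqrt N\braket{\bu_i,e^{sL}Ae^{-sL}\bu_i}\big]^n .
\]
The sum over all $L$ is the Laplacian on the sphere. In the real case it gives
\[
 \frac1N\sum_L\phi_L=-X^n+2(n-1)\big[\braket{\bu_i,A^2\bu_i}-\braket{\bu_i,A\bu_i}^2\big]X^{n-2}.
\]
There are about $N^2$ terms, so the Gaussian moment recursion follows once $\E\phi_L\ll N^{-1}$. The size of $\phi_L$ itself is $N^{-1/2}$. We proceed in three steps.

\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item If just the \emph{two} rows $a,b$ of $W$ are Gaussian, then $\E\phi_L=0$ exactly. Making them Gaussian changes $\cO(N)$ entries. With two matching moments this costs $N\cdot N^{-3/2}\cdot N^{-1/2}=N^{-1}$, which is borderline.
\item The leading error from the entry $w_{ac}$ is a third derivative of $\phi_L$. It is nearly odd under the sign flip of the $c$-th coordinate. This flip again changes only one row, so the same replacement argument gains another factor $N^{-1/2}$.
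\item We apply the resulting recursion (Proposition~\ref{pro:main}) twice. For an observable built from two resolvents it improves any a priori bound on the overlaps by a factor $N^{-1/14}$, which gives~\eqref{eq:eth} after seven iterations. For a smoothed version of $\bu_i\bu_i^*$ it gives the central limit theorem.
\end{enumerate}

Several ingredients are borrowed. Normal approximation by infinitesimal rotations is due to Stein~\cite{St} and Meckes~\cite{Me} for exactly invariant laws. Lindeberg replacement for local spectral statistics goes back to Tao and Vu~\cite{TV}; a version with Gaussian rows appears, for eigenvalues, in~\cite{Hi}. That an index occurring an odd number of times yields extra smallness is familiar from cumulant expansions, see e.g.~\cite{SX}. Overlaps are recovered from $\Im G\,A\Im G$ as in~\cite{CES21}, and self-improving bounds for them occur in~\cite{CES21,BL22}. Our smoothing of $\bu_i\bu_i^*$ is a variant of that of Knowles and Yin~\cite{KY}, and Appendix~\ref{app:gap} follows Nguyen, Tao and Vu~\cite{NTV}. To our knowledge, the use of Steps 1 and 2 to carry the rotation identity over to Wigner matrices is new.

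\subsection*{Notation and conventions}
The parameter $\beta$ equals $1$ for real symmetric and $2$ for complex Hermitian matrices. If $\beta=1$, then self-adjoint, skew-adjoint and unitary matrices are understood to be real. We write $\be_a$, $a\in[N]:=\{1,\dots,N\}$, for the coordinate vectors, and $E^{ab}:=\be_a\be_b^*$. The operator, Hilbert--Schmidt and trace norms are $\|B\|$, $\|B\|_{\hs}$ and $\|B\|_{\tr}$, all unnormalised, and $\mathring B:=B-\braket{B}$. The notation $f\lesssim g$ means $f\le Cg$.

An event has \emph{very high probability} if its complement has probability $\cO(N^{-D})$ for every fixed $D$. For random variables $Z_1$ and $Z_2>0$ we write $Z_1\prec Z_2$, or $Z_1=\cO_\prec(Z_2)$, if
\[
 \|Z_1/Z_2\|_{L^p}\le C_{p,\xi}N^\xi\qquad\text{for all } p<\infty,\ \xi>0 .
\]
By the inequalities of H\"older and Minkowski, this relation is stable under products, under sums and integrals with deterministic weights, and under maxima of $N^{C}$ terms. If $|Z_1/Z_2|\le N^C$, it is equivalent to requiring, for each $\xi>0$, that $|Z_1|\le N^\xi Z_2$ with very high probability. All estimates are uniform in the ensemble $W\in\cW$ defined below, in indices, in spectral parameters, and in deterministic unit vectors $\bx,\by\in\mathbf{C}^N$. We always take $N$ large.

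\section{Main results}

We work with the following class of Wigner matrices.

\begin{assumption}\label{ass:W}
The $N\times N$ matrix $W=W^*$ has independent centred entries $w_{ab}$, $a\le b$. For $a\ne b$ we have $\E|w_{ab}|^2=1/N$, and also $\E w_{ab}^2=0$ if $\beta=2$. Moreover, $\E|\sqrt Nw_{ab}|^p\le C_p$ for all $a,b$ and $p\in\mathbf{N}$.
\end{assumption}

We fix $\beta$ and the constants $C_p$, and denote by $\cW$ the set of all such ensembles. Enlarging $C_p$, we may assume that $\cW$ contains the GOE ($\beta=1$) or the GUE ($\beta=2$). The i.i.d.\ ensembles of~\cite{CES22} are a special case. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $W$ and $\bu_1,\dots,\bu_N$ any measurable choice of corresponding orthonormal eigenvectors.

\begin{theorem}[Central limit theorem in the QUE]\label{theo:clt}
Fix $\delta>0$ and $n\in\mathbf{N}$. Let $W\in\cW$, let $A$ be deterministic and self-adjoint with $\|A\|\lesssim1$, and let $i\in[\delta N,(1-\delta)N]$. Then $X$ from~\eqref{eq:flu} satisfies
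\begin{equation}\label{eq:moments}
 \E X^n=\bm1(n\text{ even})\,(n-1)!!\,\Big(\frac{2\braket{\mathring A^2}}{\beta}\Big)^{n/2}+\cO\big(N^{-1/300}\big).
\end{equation}
In particular, if $\braket{\mathring A^2}\ge\delta'$ for a fixed $\delta'>0$, then
\[
 \sqrt{\frac{\beta N}{2\braket{\mathring A^2}}}\,\big[\braket{\bu_i,A\bu_i}-\braket{A}\big]
\]
converges to a standard real Gaussian in the sense of moments, at rate $N^{-1/300}$.
\end{theorem}

On the way we reprove the ETH of~\cite{CES21}.

\begin{theorem}[ETH]\label{theo:eth}
For $W\in\cW$ and deterministic self-adjoint $A$ with $\|A\|\lesssim1$,
\[
 \max_{j,k}\big|\braket{\bu_j,A\bu_k}-\braket{A}\delta_{jk}\big|\prec N^{-1/2}.
\]
\end{theorem}

Apart from the Berry--Esseen inequality, we use only the following standard result. Let $G(z):=(W-z)^{-1}$, and define the quantile $\gamma_i$ by $\frac1{2\pi}\int_{-2}^{\gamma_i}\sqrt{4-x^2}\dif x=i/N$.

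\begin{theorem}[Local law and rigidity]\label{theo:input}
Fix $\tau,\delta>0$ small. Uniformly in $W\in\cW$, $E\in[-3,3]$, $i\in[\delta N,(1-\delta)N]$ and deterministic unit vectors $\bx$, with very high probability
\[
 \big|\braket{\bx,G(E+\ii N^{-1+\tau})\bx}\big|\le2,\qquad \|W\|\le3,\qquad |\lambda_i-\gamma_i|\le N^{-1+\tau}.
\]
\end{theorem}

The first bound is contained in the isotropic local law. In the generality of Assumption~\ref{ass:W} it follows from~\cite[Theorem 2.14]{BEKYY} applied to the entrywise law~\cite[Theorem 2.6]{BK}. The other two are contained in the rigidity theorem of~\cite{EYY}, in the form~\cite[Theorem 2.9]{BK}.

By shifting and scaling $A$ we assume from now on that $\Tr A=0$ and $\|A\|\le1$. We abbreviate $p_{jk}:=\braket{\bu_j,A\bu_k}$.

\section{Equivariant observables}

The real vector space of self-adjoint matrices has a basis of \emph{coordinate matrices} $\Delta$. These are $E^{aa}$, $E^{ab}+E^{ba}$ and, if $\beta=2$, $\ii(E^{ab}-E^{ba})$, with $a<b$. We write $\partial$ for the derivative along one of them, and $\partial^\alpha$ for a product of $|\alpha|$ such derivatives.

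For $e=\{a,b\}$, possibly with $a=b$, and for $\theta\in[0,1]$, let $W^{e,\theta}$ be $W$ with the entry $w_e:=w_{ab}$ and its mirror image multiplied by $\theta$. The symbol $\wt W$ stands for any of the matrices $W^{e,\theta}$, which include $W$ itself. Bounds at $\wt W$ are uniform in $e$ and $\theta$.

Let $M$ be a smooth map from self-adjoint matrices to self-adjoint matrices. We call $M$ an \emph{equivariant observable} if there is a set $J\subset[N]$ with $|J|\le2$ such that
\[
 M(UHU^*)=UM(H)U^*\qquad\text{for all unitary $U$ with $U\be_c=\be_c$ for $c\in J$.}
\]
For a deterministic self-adjoint $B$ we set
\[
 Y_B(H):=\sqrt N\Tr BM(H),\qquad Y:=Y_A .
\]
The model case is $M=\bu_i\bu_i^*$, for which $Y=X$, although this $M$ is not smooth. The following recursion is the core of the paper; we prove it in Section~\ref{sec:rot}.

\begin{proposition}[Moment recursion]\label{pro:main}
Let $M$ be an equivariant observable, and let $1\le K\le\sqrt N$ and $t\ge1$ be deterministic. Suppose that for all $W\in\cW$
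\begin{equation}\label{eq:hyp}
 \braket{\bx,\partial^\alpha M(\wt W)\by}\prec\frac KN\quad(0\le|\alpha|\le6),\qquad
 \partial^\alpha Y(\wt W)\prec Kt\quad(1\le|\alpha|\le6).
\end{equation}
Fix $n\ge1$ and set $\mu:=t+\sup_{W\in\cW}\|Y(W)\|_{L^n}$. Then for all $W\in\cW$, with $M$ and $Y$ evaluated at $W$,
\begin{equation}\label{eq:rec}
 \E Y^n=\frac{n-1}{\beta}\E\Big[\big\|[A,M]\big\|_{\hs}^2\,Y^{n-2}\Big]+\cO_\prec\Big(\frac{K^7}{\sqrt N}\,\mu^{n-1}\Big).
\end{equation}
\end{proposition}

Terms with the prefactor $n-1$ are absent for $n=1$. Note that $\mu<\infty$ by the first bound in~\eqref{eq:hyp}.

To apply the proposition we need two elementary consequences of Theorem~\ref{theo:input}. They are proved in Section~\ref{sec:llaw} and Appendix~\ref{app:gap}, respectively.

\begin{lemma}\label{lem:G}
For $W\in\cW$ and $0<\eta\le1/N$ we have
\begin{equation}\label{eq:deloc}
 \max_j|\braket{\bx,\bu_j}|\prec\frac1{\sqrt N},\qquad \sup_{E\in\mathbf{R}}\sum_j\frac1{|\lambda_j-E-\ii\eta|}\prec\frac1\eta .
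\end{equation}
Suppose in addition that $\sqrt N\max_{j,k}|p_{jk}|\prec\Lambda$ for a deterministic $\Lambda\ge1$. Let $1\le\rho\le N^{1/4}$ and $|\Im z|=|\Im z'|=(N\rho)^{-1}$. Then for any fixed $|\alpha|$ the following bounds hold at $\wt W$, with $G=G(z)$ and $G'=G(z')$:
\begin{equation}\label{eq:G}
\begin{gathered}
 \partial^\alpha\braket{\bx,G\by}\prec\rho^{|\alpha|+1},\qquad
 \partial^\alpha(GAG')_{ab}\prec\sqrt N\Lambda\rho^{|\alpha|+2},\\
 \partial^\alpha\Tr AG\prec\sqrt N\Lambda\rho^{|\alpha|+1}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:gap}
For $W\in\cW$, $j<N$ and $s>0$ we have $\Prob(\lambda_{j+1}-\lambda_j\le s/N)\prec s+N^{-1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:eth}]
Consider the statement
\begin{equation}\label{eq:boot}
 \sqrt N\max_{j,k}|p_{jk}|\prec\Lambda\qquad\text{for all }W\in\cW.
\end{equation}
It is trivial for $\Lambda=\sqrt N$. We show that if it holds for some $\Lambda\ge K:=N^{1/14}$, then it holds with $t:=\Lambda/K$ in place of $\Lambda$. Seven iterations then give $\Lambda=1$.

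Let $E_1,E_2\in N^{-1}\mathbf{Z}\cap[-3,3]$, let $\Delta$ be a coordinate matrix, and set
\[
 P:=\Im G(E_1+\ii/N)+\Im G(E_2+\ii/N),\qquad M:=\frac1NP\Delta P .
\]
Then $M$ is equivariant, with $J$ the set of indices occurring in $\Delta$, and $Y=N^{-1/2}\Tr\Delta PAP$. Since $\Im G(z)=(G(z)-G(\bar z))/2\ii$, the bounds~\eqref{eq:G} with $\rho=1$ give
\[
 \braket{\bx,\partial^\alpha M\by}\prec1/N,\qquad \partial^\alpha Y\prec\Lambda=Kt
\]
at $\wt W$. Thus~\eqref{eq:hyp} holds, and also $\|[A,M]\|_{\hs}\le2\|M\|_{\hs}\prec1$.

Let $n$ be even. As $K^7=\sqrt N$ and $\mu\ge1$, the recursion~\eqref{eq:rec} and H\"older's inequality give $\E Y^n\prec\mu^{n-1}$. Taking the supremum over $\cW$ yields $(\mu-t)^n\prec\mu^{n-1}$. Hence either $\mu\le2t$ or $\mu\prec1$. Since $n$ is arbitrary, $Y\prec t$.

Letting $\Delta$ vary, we see that all entries of $PAP$ are $\cO_\prec(\sqrt Nt)$. Therefore
\[
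 \max_{E_1,E_2}\|PAP\|_{\hs}\prec N^{3/2}t .
\]
On the event $\|W\|\le3$, for any $j,k$ we can choose $E_1,E_2$ within distance $1/N$ of $\lambda_j,\lambda_k$, respectively. Then $\bu_j$ and $\bu_k$ are eigenvectors of $P$ with eigenvalues at least $N/2$. So $|p_{jk}|\le4N^{-2}\|PAP\|_{\hs}$, which proves~\eqref{eq:boot} with $t$ in place of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:clt}]
We first construct a smooth substitute for $\bu_i\bu_i^*$. Set
\[
 \epsilon:=\tfrac1{250},\qquad \rho:=N^{2\epsilon},\qquad \eta:=\frac1{N\rho},\qquad I:=[\gamma_i-N^{-1+\epsilon},\gamma_i+N^{-1+\epsilon}].
\]
Let $h(x):=\frac12+\frac1\pi\arctan x$, and fix a smooth $q\ge0$ supported in $[\frac14,\frac34]=h([-1,1])$ with $\int q=1$. Define a smoothed counting function $\nu$ and an observable $M$ by
\[
 \nu(E):=\Tr h\Big(\frac{E-W}\eta\Big),\qquad M:=\frac1\pi\int_Iq\big(\nu(E)-i+1\big)\Im G(E+\ii\eta)\dif E .
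\]
This $M$ is equivariant with $J=\emptyset$. Since $\pi^{-1}\Im G(E+\ii\eta)=\eta^{-1}h'((E-W)/\eta)$, we have
\begin{equation}\label{eq:weights}
 M=\sum_jc_j\bu_j\bu_j^*,\qquad c_j\ge0,\qquad \sum_jc_j=\int_Iq(\nu-i+1)\,\nu'\dif E\le1 .
\end{equation}
In particular, $Y=\sqrt N\sum_jc_jp_{jj}\prec1$ by Theorem~\ref{theo:eth}.

Next we check~\eqref{eq:hyp}. By Theorem~\ref{theo:eth} we may use~\eqref{eq:G} with $\Lambda=1$. The derivative of $\nu(E)$ along $\Delta$ is $-\pi^{-1}\Tr\Delta\Im G(E+\ii\eta)$, so $\partial^\alpha q(\nu(E)-i+1)\prec\rho^{|\alpha|}$ at $\wt W$. For $|\alpha|\le6$ the Leibniz rule gives
\[
 \braket{\bx,\partial^\alpha M\by}\prec|I|\rho^7,\qquad \partial^\alpha Y\prec N|I|\rho^7 .
\]
Hence~\eqref{eq:hyp} holds with $K=N^{15\epsilon}$ and $t=1$. As $\mu\prec1$, the error in~\eqref{eq:rec} is $\cO_\prec(N^{105\epsilon-1/2})$, which is $\cO(N^{-\epsilon})$.

We now show that $d:=1-c_i\in[0,1]$ is small in expectation. Let $g:=N^{-1-\epsilon}$, and let $\Omega$ be the event that $[\lambda_i-\eta,\lambda_i+\eta]\subset I$ and $|\lambda_{i\pm1}-\lambda_i|\ge g$. By rigidity and Lemma~\ref{lem:gap}, $\Prob(\Omega^c)\prec N^{-\epsilon}$. On $\Omega$, for $|E-\lambda_i|\le\eta$ and $j\ne i$, we have $|\lambda_j-E|\ge|\lambda_j-\lambda_i-\ii g|/3$. Using $|h(x)-\bm1(x>0)|\le(\pi|x|)^{-1}$ we obtain, for these $E$,
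\[
 \Big|\nu(E)-i+1-h\Big(\frac{E-\lambda_i}\eta\Big)\Big|\le r:=\sum_j\frac\eta{|\lambda_j-\lambda_i-\ii g|}.
\]
By~\eqref{eq:deloc}, $r\prec\eta/g=N^{-\epsilon}$. Restricting the integral that defines $c_i$ to $|E-\lambda_i|\le\eta$, we find on $\Omega$ that
\[
 c_i\ge\int_{-1}^1\big[q(h(x))-r\|q'\|_\infty\big]h'(x)\dif x\ge1-r\|q'\|_\infty .
\]
Thus $\E d\prec N^{-\epsilon}$. Since $0\le d\le1$, it follows that
\begin{equation}\label{eq:d}
 \E|Zd|\prec N^{-\epsilon}\qquad\text{whenever }Z\prec1 .
\end{equation}

Finally we replace $M$ by $\bu_i\bu_i^*$ in~\eqref{eq:rec}. By~\eqref{eq:weights} we have $\|M-\bu_i\bu_i^*\|_{\tr}\le2d$ and $|Y-X|\le2d\sqrt N\max_j|p_{jj}|$. Theorem~\ref{theo:eth}, applied to $A$ and to $A^2$, gives
\[
 \big\|[A,M]\big\|_{\hs}^2=2\braket{\bu_i,A^2\bu_i}-2p_{ii}^2+\cO(d)=2\braket{A^2}+\cO_\prec(N^{-1/2})+\cO(d).
\]
Using~\eqref{eq:d} and $|X|+|Y|\prec1$, we conclude from~\eqref{eq:rec} that
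\[
 \E X^n=(n-1)\frac{2\braket{A^2}}\beta\E X^{n-2}+\cO_\prec(N^{-\epsilon}),\qquad n\ge1 .
\]
Induction on $n$ proves~\eqref{eq:moments}.
\end{proof}

\section{Rotation analysis}\label{sec:rot}

In this section we prove Proposition~\ref{pro:main}. The argument uses only Taylor's formula and the rotation invariance of Gaussian vectors.

\subsection{Replacing one row}
For a smooth function $\phi$ on self-adjoint matrices define
\[
 \|\phi\|_{(k)}:=\sup\E\Big[(1+\sqrt N|w_e|)^4\,\big|\partial^\alpha\phi(W^{e,\theta})\big|\Big],
\]
with the supremum over $W\in\cW$, $e$, $\theta$ and $|\alpha|\le k$. Let $S_c:=1-2E^{cc}$ be the sign flip of the $c$-th coordinate, and let $\phi^c(H):=\phi(S_cHS_c)$. The class $\cW$ is invariant under $W\mapsto S_cWS_c$, so $\|\phi^c\|_{(k)}=\|\phi\|_{(k)}$.

\begin{lemma}\label{lem:row}
Let $W,W'\in\cW$, and suppose that their entries outside the $a$-th row and column have the same laws. Then
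\begin{align}
 |\E\phi(W)-\E\phi(W')|&\lesssim N^{-1/2}\|\phi\|_{(3)},\label{eq:row1}\\
 |\E\phi(W)-\E\phi(W')|&\lesssim N^{-1}\|\phi\|_{(6)}+N^{-3/2}\sum_{c=1}^N\|\phi^c-\phi\|_{(3)}.\label{eq:row2}
\end{align}
\end{lemma}

\begin{proof}
For $H\in\cW$ the matrix $H^{e,0}$ is independent of the entry $h_e$. For $1\le k\le4$, Taylor's formula with integral remainder therefore gives
\begin{equation}\label{eq:taylor}
 \E\phi(H)=\sum_{|\alpha|<k}\frac{\E h_e^\alpha}{\alpha!}\,\E\partial_e^\alpha\phi(H^{e,0})+\cO\big(N^{-k/2}\|\phi\|_{(k)}\big).
\end{equation}
Here $\alpha$ is a multi-index in the one or two real coordinates of $h_e$.

We pass from $W$ to $W'$ by replacing the entries $e=\{a,c\}$, $c\in[N]$, one at a time. All intermediate matrices $H$ lie in $\cW$. For $c=a$ the first moments agree, so by~\eqref{eq:taylor} with $k=2$ this step costs $\cO(N^{-1}\|\phi\|_{(2)})$. For $c\ne a$ the first and second moments agree, so with $k=3$ each step costs $\cO(N^{-3/2}\|\phi\|_{(3)})$. This proves~\eqref{eq:row1}.

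To prove~\eqref{eq:row2} we use $k=4$ for $c\ne a$. The cost of this step is then bounded by a constant times
\begin{equation}\label{eq:step}
 N^{-3/2}\max_{|\alpha|=3}\big|\E\partial_e^\alpha\phi(H^{e,0})\big|+N^{-2}\|\phi\|_{(4)} .
\end{equation}
Let $\psi:=\partial_e^\alpha\phi$ with $|\alpha|=3$. Conjugation by $S_c$ changes the sign of $h_e$, and $|\alpha|$ is odd. Hence
\[
 \psi+\psi^c=\partial_e^\alpha(\phi-\phi^c).
\]
On the other hand, $H$ and $S_cHS_c$ differ only in the $c$-th row and column. So~\eqref{eq:row1} gives $|\E\psi(H)-\E\psi^c(H)|\lesssim N^{-1/2}\|\phi\|_{(6)}$. Together these two facts yield
\[
 |\E\psi(H)|\lesssim\|\phi^c-\phi\|_{(3)}+N^{-1/2}\|\phi\|_{(6)} .
\]
The same bound holds for $\E\psi(H^{e,0})$, by~\eqref{eq:taylor} applied to $\psi$ with $k=1$. Inserting it in~\eqref{eq:step} and summing over $c$ proves~\eqref{eq:row2}.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:main}}
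Let $\mathcal{L}$ be the orthonormal basis of the real space of skew-adjoint matrices that consists of $(E^{ab}-E^{ba})/\sqrt2$ and, if $\beta=2$, also of $\ii(E^{ab}+E^{ba})/\sqrt2$ and $\ii E^{aa}$, with $a<b$. For $L\in\mathcal{L}$ write $B':=[L,B]$ and $B'':=[L,B']$, and define
\begin{equation}\label{eq:phi}
 \phi_L:=\frac1n\frac{\mathrm{d}^2}{\mathrm{d}s^2}\Big|_{s=0}\big(Y_{e^{sL}Ae^{-sL}}\big)^n=Y^{n-1}Y_{A''}+(n-1)Y^{n-2}Y_{A'}^2 .
\end{equation}

\smallskip\noindent\emph{The sum over $L$.}
Direct multiplication shows that $\sum_LLBL$ equals $\frac12(B^{\mathsf T}-\Tr B)$ if $\beta=1$, and $-\Tr B$ if $\beta=2$. Applying this to $B=1$ and to the traceless matrix $B=A$, we get
\[
 \sum_LA''=\sum_L(L^2A+AL^2-2LAL)=-\beta NA .
\]
Moreover, $Y_{A'}=\sqrt N\Tr L[A,M]$ and $[A,M]$ is skew-adjoint. By Parseval's identity, $\sum_LY_{A'}^2=N\|[A,M]\|_{\hs}^2$. Thus
\begin{equation}\label{eq:casimir}
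 \frac1{\beta N}\sum_{L\in\mathcal{L}}\phi_L=-Y^n+\frac{n-1}\beta\big\|[A,M]\big\|_{\hs}^2\,Y^{n-2}.
\end{equation}
It remains to show that $\sum_L|\E\phi_L(W)|\prec K^7\sqrt N\mu^{n-1}$.

\smallskip\noindent\emph{The size of $\phi_L$.}
Let $R:=t+|Y(W)|$, so that $R\ge1$ and $\|R\|_{L^n}\le\mu$. Integrating the first derivatives of $Y$ along the segment from $W$ to $\wt W$ gives $Y(\wt W)-Y(W)\prec N^{-1/2}Kt\le t$. Together with~\eqref{eq:hyp} and the singular value decomposition of $B$, this shows that at $\wt W$, for $|\alpha|\le6$,
\begin{equation}\label{eq:factors}
 Y\prec R,\qquad \partial^\alpha Y\prec KR,\qquad \partial^\alpha Y_B\prec\frac K{\sqrt N}\|B\|_{\tr}.
\end{equation}
Call a factor $Y_B$ \emph{small} if $\|B\|_{\tr}\lesssim1$. Let $\Pi$ be a product of $n$ factors, each of which is $Y$ or small, and suppose that at least $m\ge1$ of them are small. A derivative of order at most $k\le6$ acts on at most $k$ factors $Y$. Since $K/\sqrt N\le1\le R$, it is $\cO_\prec(K^k(K/\sqrt N)^mR^{n-1})$ at $\wt W$. H\"older's inequality with exponents $n$ and $n/(n-1)$ then gives
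\begin{equation}\label{eq:count}
 \|\Pi\|_{(k)}\prec K^k\Big(\frac K{\sqrt N}\Big)^m\mu^{n-1}.
\end{equation}
The factors $Y_{A'}$ and $Y_{A''}$ are small because $\|L\|_{\tr}\le\sqrt2$. Therefore
\begin{equation}\label{eq:size}
 \|\phi_L\|_{(6)}\prec K^7N^{-1/2}\mu^{n-1}.
\end{equation}
This bound suffices for the $\cO(N)$ matrices $L$ that are diagonal or involve an index from $J$. From now on let $L$ be supported on two indices $a,b\notin J$ with $a \ne b$.

\smallskip\noindent\emph{The effect of a sign flip.}
Let $c\notin J\cup\{a,b\}$. Then $S_c$ commutes with $L$. By equivariance, $\phi_L^c$ is given by~\eqref{eq:phi} with $A$ replaced by $S_cAS_c=A+B$, where
\[
 B:=-2E^{cc}A-2AE^{cc}+4A_{cc}E^{cc},\qquad \|B\|_{\tr}\le8 .
\]
Since $LE^{cc}=0$, we have $LB=-2LAE^{cc}$. Using also $BL=-(LB)^*$, we get
\[
 \|B''\|_{\tr}\le4\|LB\|_{\tr}\le8\big(|A_{ac}|+|A_{bc}|\big).
\]
Now expand $\phi_L^c-\phi_L$ by means of $Y_{A+B}=Y+Y_B$. One term is $Y^{n-1}Y_{B''}$, and every other term has at least two small factors. Hence, by~\eqref{eq:factors} and~\eqref{eq:count},
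\[
 \|\phi_L^c-\phi_L\|_{(3)}\prec K^5\mu^{n-1}\Big(\frac{|A_{ac}|+|A_{bc}|}{\sqrt N}+\frac1N\Big).
\]
For the at most four remaining values of $c$ we use $\|\phi_L^c-\phi_L\|_{(3)}\le2\|\phi_L\|_{(3)}$ and~\eqref{eq:size}. Each row of $A$ has $\ell^1$-norm at most $\sqrt N$, so
\begin{equation}\label{eq:flip}
 \sum_{c=1}^N\|\phi_L^c-\phi_L\|_{(3)}\prec K^7\mu^{n-1}.
\end{equation}

\smallskip\noindent\emph{Two Gaussian rows.}
Let $W'\in\cW$ be obtained from $W$ by replacing the rows and columns $a,b$ with those of an independent GOE or GUE matrix. The unitary $U=e^{sL}$ acts only on the coordinates $a,b$. Conjugation by $U$ preserves the law of the Gaussian $2\times2$ block and of the Gaussian $2\times(N-2)$ block, and it fixes the rest of $W'$. Thus $U^*W'U$ has the same law as $W'$.

By equivariance, $Y_{UAU^*}(W')=Y(U^*W'U)$. So the $n$-th moment of this variable does not depend on $s$, and~\eqref{eq:phi} gives $\E\phi_L(W')=0$. We now apply~\eqref{eq:row2} twice, to row $a$ and to row $b$. With~\eqref{eq:size} and~\eqref{eq:flip} we obtain
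\[
 |\E\phi_L(W)|\prec K^7N^{-3/2}\mu^{n-1}.
\]
There are at most $N^2$ such $L$. In view of~\eqref{eq:casimir}, this proves~\eqref{eq:rec}. \qed

\section{Local law bounds}\label{sec:llaw}

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Let $E\in N^{-1}\mathbf{Z}\cap[-3,3]$. By the spectral theorem and Theorem~\ref{theo:input}, with very high probability
\[
 \sum_{j:|\lambda_j-E|\le1/N}|\braket{\bx,\bu_j}|^2\le2N^{-1+\tau}\Im\braket{\bx,G(E+\ii N^{-1+\tau})\bx}\le4N^{-1+\tau}.
\]
Since $\tau>0$ is arbitrary and $\|W\|\le3$ with very high probability, the first bound in~\eqref{eq:deloc} follows. Summing over $\bx=\be_1,\dots,\be_N$ shows that the maximal number of eigenvalues in an interval of length $1/N$ is $\cO_\prec(1)$. Splitting $[-3,3]$ into such intervals, we bound the supremum in~\eqref{eq:deloc} by $\cO_\prec(\eta^{-1}+N\log N)$, which gives the second bound.

At $W$ and for $\alpha=0$, the three estimates~\eqref{eq:G} follow from~\eqref{eq:deloc} and the spectral decomposition. For instance,
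\[
 |(GAG')_{ab}|\le\sum_{j,k}\frac{|\bu_j(a)|\,|p_{jk}|\,|\bu_k(b)|}{|\lambda_j-z|\,|\lambda_k-z'|}\prec\frac1N\cdot\frac\Lambda{\sqrt N}\cdot(N\rho)^2 .
\]

Next write $\wt W=W+V$. The matrix $V$ is supported on $e\times e$ and satisfies $\|V\|\prec N^{-1/2}$, while $\max_{a,b}|G_{ab}|\prec N^{1/4}$. So with very high probability
\[
 (\wt W-z)^{-1}=G-GTG,\qquad T:=\sum_{k\ge0}V(-GV)^k,\qquad \|T\|\le2\|V\|,
\]
and $T$ is also supported on $e\times e$. Insert this identity in the three quantities, using $\Tr AGTG=\Tr TGAG$ for the last one. Each occurrence of $T$ multiplies the bound by $\rho N^{-1/2}\le1$. On the exceptional event we use $\|(\wt W-z)^{-1}\|\le N\rho$. This proves~\eqref{eq:G} at $\wt W$ for $\alpha=0$.

Finally, $\partial G=-G\Delta G$ and $\partial\Tr AG=-\Tr\Delta GAG$, where $\Delta$ has at most two non-zero entries. So the first derivative of $\Tr AG$ is a sum of at most two entries of $GAG$, up to phases. Every other differentiation produces one more factor of the form $\braket{\bx,G\by}\prec\rho$ or $\braket{\bx,G'\by}\prec\rho$. This gives~\eqref{eq:G} for all $\alpha$.
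\end{proof}

\appendix

\section{Level repulsion}\label{app:gap}

Bounds of the type of Lemma~\ref{lem:gap} are well known. We include a proof, based on the reduction to a minor in~\cite{NTV}, so that all of Assumption~\ref{ass:W} is covered. We use the Berry--Esseen inequality~\cite[Section XVI.5]{Fe}: if $\zeta_c$ are independent centred real random variables with total variance $\sigma^2$, then the distribution function of $\sum_c\zeta_c$ differs from that of $\mathcal{N}(0,\sigma^2)$ by at most $C\sigma^{-3}\sum_c\E|\zeta_c|^3$.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Fix $a\in[N]$. Let $W^{(a)}$ be the minor of $W$ without the $a$-th row and column, and let $\bm w:=(w_{ca})_{c\ne a}$. Let $\lambda'$ be the $j$-th eigenvalue of $W^{(a)}$, and let $\bv$ be a corresponding unit eigenvector, chosen as a function of $W^{(a)}$. By interlacing, $\lambda_j\le\lambda'\le\lambda_{j+1}$.

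If $\bu'$ denotes $\bu_j$ without its $a$-th coordinate, then $(W^{(a)}-\lambda_j)\bu'+\bu_j(a)\bm w=0$. Taking the scalar product with $\bv$ gives
\[
 |\bu_j(a)|\,|\braket{\bv,\bm w}|\le\lambda_{j+1}-\lambda_j .
\]
Consider the events
\[
 \mathcal{E}:=\{\lambda_{j+1}-\lambda_j\le s/N\},\qquad \mathcal{F}_a:=\{\sqrt N|\braket{\bv,\bm w}|\le2s\}.
\]
On $\mathcal{E}$, the event $\mathcal{F}_a$ occurs for every $a$ with $|\bu_j(a)|^2\ge1/(2N)$. These coordinates carry at least half of the mass of $\bu_j$. Hence $\bm1(\mathcal{E})\le2\|\bu_j\|_\infty^2\sum_a\bm1(\mathcal{F}_a)$, and~\eqref{eq:deloc} yields
\[
 \Prob(\mathcal{E})\prec\max_a\Prob(\mathcal{F}_a)+N^{-1}.
\]

Conditionally on $W^{(a)}$, the variable $\sqrt N\Re\braket{\bv,\bm w}$ is a sum of independent centred terms with total variance $1/\beta$. The sum of their third absolute moments is $\cO(\|\bv\|_\infty)$. The Berry--Esseen inequality gives $\Prob(\mathcal{F}_a)\lesssim s+\E\|\bv\|_\infty$. The matrix $\sqrt{N/(N-1)}\,W^{(a)}$ satisfies Assumption~\ref{ass:W} in dimension $N-1$, so $\|\bv\|_\infty\prec N^{-1/2}$ by~\eqref{eq:deloc}. This completes the proof.
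\end{proof}

\end{document}
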